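\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hmin}{\underline{h}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Factoring sofic shifts onto full shifts]{The entropy threshold for factoring sofic shifts onto full shifts}
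\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B10; Secondary 37B40, 37B51, 43A07}
\keywords{countable amenable group, shift of finite type, sofic shift, factor map, tiling, free action, topological entropy}

\begin{document}

\begin{abstract}
For a sofic shift $X$ over a countably infinite amenable group, let $\kappa(X)$ be the supremum, over all free subshifts of $X$, of the least entropy of an invariant measure. We show that $X$ factors onto the full shift over $N$ symbols if $\log N<\kappa(X)$, and does not if $\log N>\kappa(X)$. No mixing condition is assumed. As a consequence, a sofic $\Z^d$-shift has a nontrivial block gluing factor if and only if it has a minimal subsystem of positive entropy.
\end{abstract}
\maketitle

\section{Introduction}
By theorems of Marcus \cite{M} and Boyle \cite{B}, a $\Z$-shift of finite type (SFT) factors onto the full shift over $N$ symbols exactly when its entropy is at least $\log N$. Johnson and Madden \cite{JM} asked whether the same is true for $\Z^d$. It is not. It fails for equal entropies \cite{BS}, and Boyle, Pavlov and Schraudner \cite{BPS} built mixing $\Z^d$-SFTs of arbitrarily large entropy with no nontrivial full shift factor at all. Positive results have therefore assumed a uniform mixing condition: corner gluing in \cite{JM} and \cite{D}, block gluing in \cite{BPS} and \cite{BMP}, and strong irreducibility in the work of Huczek and Kopacz \cite{HK}, who treat aperiodic shifts over amenable groups with the comparison property. None of these conditions is necessary, and they leave open the underlying question: which SFTs factor onto a given full shift?

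In this paper we answer that question, apart from one critical value of $\log N$, for all SFTs and all sofic shifts over all countably infinite amenable groups. Topological entropy has to be replaced by a different invariant. For a subshift $X$ put
\[ \kappa(X)=\sup_{Z}\,\inf_{\mu}\,h(\mu), \]
where $Z$ ranges over the free subshifts of $X$ and $\mu$ over the invariant measures on $Z$. (For $\Z^d$ the word ``free'' can be omitted.)

\begin{thm*}
Let $X$ be a sofic shift over a countably infinite amenable group. If $\log N<\kappa(X)$, then $X$ factors onto the full shift over $N$ symbols. If $\log N>\kappa(X)$, then it does not.
\end{thm*}

Thus Sinai's factor theorem has a topological counterpart for sofic shifts, in which the entropy bound is imposed on all measures of some subsystem. In the first statement the full shift can be replaced by any factor of a full shift whose entropy is below $\kappa(X)$.

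For $\Z^d$ we go further. In the examples of \cite{BPS} all minimal subsystems have entropy zero, and we prove that this is the only possible obstruction: every other sofic shift factors onto a nontrivial strongly irreducible SFT. We also give a combinatorial formula for $\kappa$, and determine its possible values on sofic shifts for $d\geq2$. They form a strictly larger class than the possible entropies.

The theorem has two limits. First, when $\log N=\kappa(X)$ a factor map may or may not exist (Remark \ref{rem:critical}), and we do not characterize when it does. Second, it is false without soficity (Remark \ref{rem:sofic}), so it does not cover the non-sofic shifts allowed in \cite{BPS} and \cite{HK}. We use the recent theorem of Glasner and Liu \cite{GL} that all amenable groups have the comparison property. It enters only through Theorem \ref{thm:tilingfactor}, and is not needed for $\Z^d$ or for other groups of subexponential growth.

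The plan of the construction is that of \cite{D}, \cite{BPS} and \cite{HK}: markers tell the code where the tiles are, and the content of each tile encodes the image. In those papers mixing is what allows one to write markers and content into a point. Here both are obtained from the lower bound on the entropy of measures, by changing a single point of the subsystem on many separated finite sets.

\section{Preliminaries}
We collect here the notation and the known results that we need. For the basic facts on entropy see \cite{KL}. Logarithms have base $2$.

\subsection{Amenability and invariance}
The letter $G$ always stands for a countably infinite amenable group with unit $e$, and $(F_n)$ for a left F\o lner sequence in $G$.
\begin{defn}
A finite set $F\subset G$ is \emph{$(K,\eps)$-invariant} if $\abs{KF\bigtriangleup F}<\eps\abs{F}$. A statement holds \emph{for all sufficiently invariant $F$} if there are a finite set $K\ni e$ and $\eps>0$ such that it holds for all $(K,\eps)$-invariant $F$.
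\end{defn}
Right translation does not affect invariance. For a finite set $D\ni e$ let $F_D=\set{g\in F: Dg\subset F}$. If $D$ is fixed and $F$ is sufficiently invariant, then $\abs F$ is as large as we wish, and $\abs{F_D}/\abs F$ and $\abs{DF}/\abs F$ are as close to $1$ as we wish. We will often use the observation that
\begin{equation}\label{eq:window}
\text{if $Dg$ meets $F_{DD^{-1}}$, then $Dg\subset F$.}
\end{equation}

\subsection{Symbolic dynamical systems}
For a finite alphabet $\Lambda$, the group acts on $\Lambda^G$ by $(gx)(h)=x(hg)$. A \emph{subshift} is a nonempty closed invariant subset of $\Lambda^G$. It is \emph{free} if none of its points is fixed by any $g\neq e$. For finite $F$, we write $x(Fg)$ for the block $f\mapsto x(fg)$ with domain $F$. The set of blocks with domain $F$ that occur in $X$ is $\CB_F(X)$, and its cardinality is $\CN_F(X)$. A \emph{code} is a continuous equivariant map from a subshift to a full shift. Every code $\varphi$ has a \emph{window}, that is, a finite set $D\ni e$ such that $\varphi(x)(g)$ is a function of $x(Dg)$.

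\begin{defn}
A subshift $W\subset\Lambda^G$ is an \emph{SFT with window $M$}, where $M\ni e$ is finite, if it contains every $w\in\Lambda^G$ such that $w(Mg)\in\CB_M(W)$ for all $g$. A subshift is \emph{sofic} if it is the image of an SFT under a code.
\end{defn}
After recoding the SFT, we may always assume that this code has window $\set e$.

The topological entropy is $h(X)=\lim\abs{F_n}^{-1}\log\CN_{F_n}(X)$. For every $b>h(X)$ we have $\CN_F(X)\leq2^{b\abs F}$ for all sufficiently invariant $F$. The entropy of an invariant probability measure $\mu$ is $h(\mu)=\lim\abs{F_n}^{-1}H_\mu(F_n)$, where $H_\mu(F)$ is the Shannon entropy of the random block $x(F)$. We have $h(\mu)\leq h(X)$, neither entropy increases under factor maps, and invariant measures lift through factor maps.

\begin{lem}\label{lem:average}
Let $f$ be a continuous function on a subshift, with $\int f\,d\nu>a$ for all invariant measures $\nu$. Then for all sufficiently invariant $F$ and all points $x$ we have $\sum_{g\in F}f(gx)>a\abs F$.
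\end{lem}
\begin{proof}
Otherwise the inequality fails for some points $x_n$ along some F\o lner sequence $(F_n')$. Any limit $\nu$ of the measures $\abs{F'_n}^{-1}\sum_{g\in F'_n}\delta_{gx_n}$ is then invariant, with $\int f\,d\nu\leq a$.
\end{proof}

\subsection{Tilings}
\begin{defn}
Let $\CS$ be a finite family of finite subsets of $G$ containing $e$, called \emph{shapes}. A \emph{tiling system} is a subshift $\BT\subset(\CS\cup\set0)^G$ such that for each $\tau\in\BT$ the sets $\tau(c)c$ with $\tau(c)\neq0$, called the \emph{tiles} of $\tau$, partition $G$.
\end{defn}
Given a tiling system, we write $U=\bigcup_{S\in\CS}SS^{-1}$. The tile containing $g$ lies in $Ug$, so the tiles contained in a finite set $F$ cover $F_U$. These tiles are determined by the block $\tau(F)$.

\begin{thm}[\cite{DHZ}]\label{thm:tilingzero}
For all finite $K\subset G$ and $\eps>0$ there is a tiling system of entropy zero with $(K,\eps)$-invariant shapes.
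\end{thm}

The next statement was proved by Downarowicz and Zhang \cite{DZ} (see also \cite{KS}) for groups with the comparison property. They showed that groups of subexponential growth have this property, and Glasner and Liu \cite{GL} showed that all countably infinite amenable groups do.

\begin{thm}\label{thm:tilingfactor}
For all finite $K\subset G$ and $\eps>0$, every free subshift factors onto a tiling system with $(K,\eps)$-invariant shapes.
\end{thm}

\subsection{The Local Lemma}
We use the Lov\'asz Local Lemma in the following form. Its use for producing free subshifts goes back to Aubrun, Barbieri and Thomass\'e \cite{ABT}; see also \cite{Be}.

\begin{lem}\label{lem:lll}
Consider countably many independent random variables, each taking finitely many values, and let $\delta>0$. Suppose that for every $n\geq1$ there are a constant $\lambda_n$ and, for arbitrarily large $v$, a family of events $\CE_{n,v}$ such that:
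\begin{enumerate}
\item each event of $\CE_{n,v}$ uses at most $v$ variables and has probability at most $2^{-\delta v}$;
\item each variable is used by at most $\lambda_nv$ events of $\CE_{n,v}$.
\end{enumerate}
Then there are numbers $v_n$ and values of the variables for which no event of $\bigcup_n\CE_{n,v_n}$ occurs.
\end{lem}
\begin{proof}
Choose $v_n$ so large that $y_n=2^{-\delta v_n/2}$ satisfies $y_n\leq\frac12$ and $\lambda_nv_ny_n\leq2^{-n-2}\delta$. An event of $\CE_{n,v_n}$ shares a variable with at most $v_n\lambda_kv_k$ events of $\CE_{k,v_k}$. Since $1-y\geq2^{-2y}$ on $[0,\frac12]$,
\[ y_n\prod_k(1-y_k)^{v_n\lambda_kv_k}\geq y_n2^{-\delta v_n/2}=2^{-\delta v_n}. \]
By the Local Lemma \cite[Lemma 5.1.1]{AS}, any finitely many of the events can be avoided. By compactness, so can all of them.
\end{proof}
We refer to the indices $n$ as \emph{types} of events.

\section{Entropy of subsystems}\label{sec:subsystem}
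\begin{defn}
For a subshift $Z$, let $\hmin(Z)$ be the infimum of $h(\mu)$ over the invariant measures on $Z$. The \emph{threshold} of a subshift $X$ is
\[ \kappa(X)=\sup\set{\hmin(Z): Z\text{ is a free subshift of }X}, \]
with $\kappa(X)=0$ if $X$ has no free subshift.
\end{defn}
Clearly $\kappa(X)\leq h(X)$. The preimage of a free subshift $Z$ under a factor map is free, and its value of $\hmin$ is at least $\hmin(Z)$. Hence
\begin{equation}\label{eq:monotone}
\kappa(Y)\leq\kappa(X)\quad\text{whenever $Y$ is a factor of $X$.}
\end{equation}

We first show that independent choices produce subshifts with large $\hmin$. The argument is modelled on the construction, in \cite{RU}, of sequences all of whose subwords are complex.

\begin{thm}\label{thm:independent}
Let $T_1,T_2,\ldots$ be disjoint nonempty finite subsets of $G$, let $\Delta$ be an alphabet, and let $\CA_i\subset\Delta^{T_i}$ be nonempty. Suppose that
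\[ \sum_{T_i\subset F}\log\abs{\CA_i}\geq a\abs F \]
for all sufficiently invariant $F$, and let $a'<a$. Then there are blocks $A_i\in\CA_i$ such that, for every $x\in\Delta^G$ with $x|_{T_i}=A_i$ for all $i$, the orbit closure $Z$ of $x$ has $\hmin(Z)\geq a'$.

If the $T_i$ are all the singletons of $G$, $\CA_i=\Delta^{T_i}$ and $\abs\Delta\geq2$, then $Z$ can also be made free.
\end{thm}
\begin{proof}
Choose the $A_i$ independently and uniformly. We introduce a type for each pair $(F,q)$, where $F$ is a term of $(F_n)$ invariant enough for the hypothesis to apply, and $q$ is a strictly positive rational probability vector on $\Delta^F$.

Given $m$, pick $g_1,\ldots,g_m$ with the sets $Fg_j$ disjoint, and put $v=m\abs F$. For $t\in G$, let $p_{j,t}$ be the $q$-measure of the set of blocks which, placed on $Fg_jt$, agree with $A_i$ on every $T_i\subset Fg_jt$. Different values of these $A_i$ give disjoint sets of blocks, so the expectation of $p_{j,t}$ is at most $2^{-a\abs F}$. For fixed $t$ the variables $p_{1,t},\ldots,p_{m,t}$ are independent. By Markov's inequality, the event
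\[ \textstyle\prod_jp_{j,t}>2^{-a'v} \]
has probability at most $2^{-(a-a')v}$. It uses at most $v$ variables, and each variable is used for at most $v$ values of $t$. By Lemma \ref{lem:lll} we can choose $m$ for each type and avoid all these events.

Since $q(x(Fg_jt))\leq p_{j,t}$, the inequality $\sum_j-\log q(z(Fg_j))\geq a'm\abs F$ then holds for all $z$ in the orbit of $x$, and so on all of $Z$. Integrating against an invariant measure $\mu$ on $Z$ gives
\[ \int-\log q(z(F))\,d\mu(z)\geq a'\abs F. \]
Letting $q$ tend to the distribution of $z(F)$, we get $H_\mu(F)\geq a'\abs F$. Thus $h(\mu)\geq a'$.

For the last statement, add a type for each $u\neq e$. Given $m$, pick $h_1,\ldots,h_m$ with the pairs $\set{h_j,h_ju}$ disjoint, and put $v=2m$. For $t\in G$, the event that $x(h_jt)=x(h_jut)$ for all $j$ uses $v$ variables and has probability at most $2^{-v/2}$. Each variable is used for at most $v$ values of $t$. If these events are avoided too, then every $z\in Z$ differs from $uz$ at some $h_j$.
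\end{proof}

\begin{cor}\label{cor:necessary}
The full shift over $N$ symbols has threshold $\log N$. Consequently, any subshift $X$ which factors onto it satisfies $\kappa(X)\geq\log N$.
\end{cor}

The next lemma removes superfluous entropy tile by tile. Its idea comes from \cite{D2} and \cite{BMcP}.

\begin{lem}\label{lem:replace}
Let $W\subset\Lambda^G$ be an SFT, $V\subset W$ a subshift, $\varphi$ a code on $W$, and $\eta>0$. There are a tiling system $\BT$ and a code $\rho:V\times\BT\to W$ such that:
\begin{enumerate}
\item $\varphi(\rho(w,\tau))=\varphi(w)$;
\item $h(\rho(V\times\BT))\leq h(\varphi(V))+\eta$;
\item the point which equals $\rho(w,\tau)$ on any given collection of tiles of $\tau$, and $w$ elsewhere, lies in $W$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $D$ be a window for both $W$ and $\varphi$, and write $S^\circ=S_{DD^{-1}}$. Call two blocks of $\CB_S(V)$ equivalent if they agree on $S\setminus S^\circ$ and have the same image under $\varphi$ on $S_D$. The number of classes is at most $\abs\Lambda^{\abs{S\setminus S^\circ}}\CN_S(\varphi(V))$. By Theorem \ref{thm:tilingzero} there is a tiling system $\BT$ of entropy zero such that, for each of its shapes $S$, this number is at most $2^{(h(\varphi(V))+\eta)\abs S}$. Fix a representative of every class, and obtain $\rho(w,\tau)$ from $w$ by replacing the block on each tile of $\tau$ by its representative.

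By \eqref{eq:window}, each set $Dg$ either is unaffected or lies within one tile. In the second case its new content still occurs in $V$ and gives the same value of $\varphi$. This proves (1) and (3). A block of $\rho(w,\tau)$ with domain $F$ is determined by $\tau(F)$, the classes on the tiles contained in $F$, and at most $\abs{F\setminus F_U}$ further symbols. This proves (2).
\end{proof}

From now until the end of Section \ref{sec:main} we use the following notation. The sofic shift $X\subset\Delta^G$ is the image of an SFT $W\subset\Lambda^G$ with window $M$ under a code $\pi$ with window $\set e$. Given a subshift $Z\subset X$, we put $V=\pi^{-1}(Z)\subset W$. For a finite set $D\supset M$ let
\[ W_D=\set{w\in\Lambda^G: w(Dg)\in\CB_D(V)\text{ for all }g\in G}, \]
so that $V\subset W_D\subset W$.

\begin{defn}
Let $w\in V$ and let $F\subset G$ be finite. A \emph{$D$-filling of $F$ in $w$} is a point of $W_D$ which agrees with $w$ outside $F$.
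\end{defn}
Suppose that the finite sets $T$ are pairwise disjoint, and let $T^\circ=T_{DD^{-1}}$. By \eqref{eq:window}, the restrictions to $T^\circ$ of the $D$-fillings of $T^\circ$ in $w$ depend only on $w|_{T\setminus T^\circ}$. Moreover, $D$-fillings of the different sets $T^\circ$ can be performed simultaneously, and the result is in $W_D$.

The following theorem takes the place of a mixing assumption. What matters is that it holds for every $w$ and at every position.

\begin{thm}\label{thm:fillings}
Let $Z\subset X$ be a subshift, let $a<\hmin(Z)$ and let $D\supset M$ be finite. For all sufficiently invariant $F$ and all $w\in V$, the $D$-fillings of $F$ in $w$ have at least $2^{a\abs F}$ different images under $\pi$.
\end{thm}
\begin{proof}
Fix $\eta>0$ with $a+2\eta<\hmin(Z)$. Take a tiling system $\BT$ of entropy zero whose tiles satisfy $\abs{T\setminus T^\circ}\log\abs\Lambda\leq\eta\abs T$. Let $n_T(w)\geq 1$ be the number of images under $\pi$ of the $D$-fillings of $T^\circ$ in $w$. Define a continuous function on $V\times\BT$ by
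\[ f(w,\tau)=\frac{\log n_T(w)}{\abs T},\quad\text{where $T$ is the tile of $\tau$ containing $e$.} \]
Then $0\leq f\leq\log\abs\Lambda$, and $f(gw,g\tau)$ is given by the same formula with $T$ the tile containing $g$. Hence for every finite $F$, summing over tiles of $\tau$,
\begin{equation}\label{eq:sum}
\sum_{T\subset F}\log n_T(w)\leq\sum_{g\in F}f(gw,g\tau)\leq\sum_{T\subset F}\log n_T(w)+\abs{F\setminus F_U}\log\abs\Lambda.
\end{equation}

Let $\nu$ be an invariant measure on $V\times\BT$, and let $\mu$ be its image on $Z$. We can describe the block $\pi(w)(F)$ in three steps. First we give $\tau(F)$. Then we give the symbols of $w$ on $F\setminus\bigcup_{T\subset F}T^\circ$. After that, on each $T^\circ$ with $T\subset F$ there remain at most $n_T(w)$ possibilities for $\pi(w)$, since $w$ is one of its own fillings. The chain rule and the first inequality in \eqref{eq:sum} give
\[ H_\mu(F)\leq\log\CN_F(\BT)+\abs{F\setminus F_U}\log\abs\Lambda+\eta\abs F+\abs F\int f\,d\nu. \]
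Therefore $\int f\,d\nu\geq h(\mu)-\eta>a+\eta$ for every $\nu$.

By Lemma \ref{lem:average} and the second inequality in \eqref{eq:sum}, we have $\sum_{T\subset F}\log n_T(w)\geq a\abs F$ for all sufficiently invariant $F$ and all $(w,\tau)$. Filling the sets $T^\circ$, for $T\subset F$, simultaneously gives the required number of images.
\end{proof}

\section{Markers}\label{sec:markers}
A marker will be a block that does not occur in $Z$. Such blocks can be written anywhere, because a region of low complexity cannot look like $Z$.

\begin{lem}\label{lem:block}
Suppose that $\hmin(Z)>0$. There are finite sets $M\subset K\subset K'$ such that every $w\in V$ can be changed on $K'$ to a point $w'\in W$ with $\pi(w')(K)\notin\CB_K(Z)$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:replace} with $\varphi$ constant and $0<\eta<\hmin(Z)$. The subshift $Z_0=\pi(\rho(V\times\BT))$ has entropy at most $\eta$. It is disjoint from $Z$, since a nonempty intersection would carry an invariant measure. By compactness there is a finite set $K\supset M$ with $\CB_K(Z_0)\cap\CB_K(Z)=\emptyset$. Fix $\tau\in\BT$, put $K'=UK$, and replace $w$ by $\rho(w,\tau)$ on the tiles which meet $K$.
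\end{proof}

We have no control over how these blocks overlap, so they mark positions only approximately. Instead of sharpening them, we place them so that what a code can read from them generates a free subshift.

\begin{thm}\label{thm:marker}
Let $Z\subset X$ be a free subshift with $\hmin(Z)>0$. There is a finite set $K\supset M$ with the following property. For every $\eps>0$ and $w\in V$ there are a set $P\subset G$, a point $w_0\in W$ and a code $\sigma$ on $X$ such that:
\begin{enumerate}
\item $\abs{P\cap F}<\eps\abs F$ for all sufficiently invariant $F$;
\item the orbit closure of $\sigma(\pi(w_0))$ is free;
\item if $w'\in W_K$ agrees with $w$ on $P$, then the point $w''$ which equals $w_0$ on $P$ and $w'$ outside $P$ lies in $W$, and $\sigma(\pi(w''))=\sigma(\pi(w_0))$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $K$ and $K'$ from Lemma \ref{lem:block}, and put $J=K^{-1}K'$. Then $e\in K'\subset J$, and $Kg$ meets $K'c$ if and only if $g\in Jc$. We proceed in five steps.

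\smallskip
\emph{Step 1. Symmetries that approximate positions may miss.} Let $\Gamma$ be the set of $u\neq e$ whose conjugacy class is finite and meets $J$. It is finite and closed under conjugation. Since $Z$ is free and compact, there is a finite nonempty set $E_0$ such that for all $z\in Z$ and $u\in\Gamma$ we have $z(h)\neq z(hu)$ for some $h\in E_0$. Choose $s\in G$ so that $E=E_0s$ and $E\Gamma$ are both disjoint from $K'$. Applying the property of $E_0$ to $sz$ and $sus^{-1}$, we see that
\begin{equation}\label{eq:witness}
\text{for all $z\in Z$ and $u\in\Gamma$ there is $h\in E$ with $z(h)\neq z(hu)$.}
\end{equation}

\smallskip
\emph{Step 2. Admissible positions.} Put $P_0=(K\cup E)J$. Choose a finite set $Q\supset J\cup E\cup E\Gamma$ with $\abs Q>2\abs{P_0}/\eps$, and a maximal set $C_0\subset G$ such that the sets $Qc$, $c\in C_0$, are disjoint. Let $R=Q^{-1}Q$. By maximality, $Rt$ meets $C_0$ for every $t\in G$.

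In the next step we will choose $C\subset C_0$, and we put $P=P_0C$. If $P_0c$ meets $F$, then $Qc\subset QP_0^{-1}F$. So, whatever $C$ is,
\[ \abs{P\cap F}\leq\frac{\abs{P_0}}{\abs Q}\abs{QP_0^{-1}F}<\eps\abs F \]
for all sufficiently invariant $F$. This is (1).

\smallskip
\emph{Step 3. Choice of positions.} We claim that $C$ can be chosen so that for every $u\notin\Gamma\cup\set e$ there is a finite set $L_u$ satisfying
\begin{equation}\label{eq:coarse}
\text{for every $t\in G$ there is $l\in L_u$ with $lt\in C$ and $lut\notin JC$.}
\end{equation}
Put each element of $C_0$ into $C$ independently with probability $\frac12$, and introduce a type for each such $u$. The conjugacy class of $u$ either misses $J$ or is infinite. In both cases there are infinitely many $h$ such that
\[ (rh)u(rh)^{-1}\notin J\quad\text{for all }r\in R. \]
Given $m$, we can therefore choose such elements $h_1,\ldots,h_m$ with the sets $Rh_j\cup J^{-1}Rh_ju$ pairwise disjoint.

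For $t\in G$ and $j\leq m$, pick $r\in R$ with $c_j=rh_jt\in C_0$, and put $c'_j=rh_jut$. Then $c'_j\notin Jc_j$. There is at most one $d_j\in C_0$ with $c'_j\in Jd_j$. If it exists, it differs from $c_j$ and lies in $J^{-1}Rh_jut$. Hence the conditions ``$c_j\in C$ and $c'_j\notin JC$'', for $j\leq m$, are independent, and each has probability at least $\frac14$. The event that all of them fail uses at most $v=2m$ variables and has probability at most $(3/4)^{v/2}$. Each variable is used for at most $(1+\abs J)\abs Rm$ values of $t$. Lemma \ref{lem:lll} now proves the claim, with $L_u=\bigcup_jRh_j$.

Since $G\neq\Gamma\cup\set e$, it follows from \eqref{eq:coarse} that there is a finite set $L$ such that $Lt$ meets $C$ for every $t$.

\smallskip
\emph{Step 4. Writing and reading the markers.} For each $c\in C$, apply Lemma \ref{lem:block} to $cw$ and translate the result back. This changes $w$ on $K'c$. Let $w_0$ be the result of making all these changes, and let $x_0=\pi(w_0)$. The sets $Jc$ are disjoint, so each $Kg$ meets at most one of the sets $K'c$. Hence $w_0\in W$. For $x\in X$ define
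\[ \beta(x)=\set{g\in G: x(Kg)\notin\CB_K(Z)},\qquad
\sigma(x)(g)=\begin{cases}x(Eg)&\text{if }g\in\beta(x),\\ *&\text{otherwise.}\end{cases} \]
Then $\sigma$ is a code, and $C\subset\beta(x_0)\subset JC$.

We verify (3). If $g\in JC$, then $Kg$ and $Eg$ lie in $P$, where $w''$ agrees with $w_0$. If $g\notin JC$, then $Kg$ misses $K'C$, so $w_0=w=w'$ on $Kg\cap P$, and $w''(Kg)=w'(Kg)\in\CB_K(V)$. It follows that $w''\in W$, that $\beta(\pi(w''))=\beta(x_0)$, and that $\sigma(\pi(w''))=\sigma(x_0)$.

\smallskip
\emph{Step 5. Freeness.} To prove (2) it suffices to find, for every $u\neq e$, a finite set such that for every $t\in G$ it contains an element $l$ with
\[ \sigma(x_0)(lt)\neq\sigma(x_0)(lut). \]
If $u\notin\Gamma$, the set $L_u$ works, because by \eqref{eq:coarse} only the right-hand side equals $*$.

If $u\in\Gamma$, we use $L$. Choose $l\in L$ with $c=lt\in C$. Then $lut=u'c$, where $u'=lul^{-1}\in\Gamma$. Apply \eqref{eq:witness} to $z=\pi(cw)$ and $u'$, and obtain $h\in E$. The elements $hc$ and $hu'c$ lie in $Qc\setminus K'c$, hence outside $K'C$. Thus
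\[ x_0(hc)=z(h)\neq z(hu')=x_0(hu'c). \]
The symbol $\sigma(x_0)(c)$ is the block $x_0(Ec)$, whereas $\sigma(x_0)(u'c)$ is either $*$ or $x_0(Eu'c)$. So the two symbols differ.
\end{proof}

\section{Constructing the factor map}\label{sec:main}
\begin{thm}\label{thm:cover}
Let $X$ be a sofic shift, and let $Y\subset\Theta^G$ be any subshift with $h(Y)<\kappa(X)$. Then there is a code $\Phi:X\to\Theta^G$ whose image contains $Y$.
\end{thm}
\begin{proof}
The construction runs as follows.
\begin{enumerate}
\item We write markers into one point of $W$. They determine a tiling, by Theorem \ref{thm:tilingfactor}.
\item Away from the markers, each tile has more fillings than there are blocks of $Y$ on it. Using these fillings does not change the tiling.
\item The available fillings depend on symbols of $W$ which cannot be seen in $X$. We therefore decode each tile by one function that is onto for all the relevant sets of fillings at once. It is chosen at random, as in the binning arguments of information theory.
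\end{enumerate}

Choose a free subshift $Z\subset X$ and numbers $a,b$ with $h(Y)<b<a<\hmin(Z)$. Let $K$ be given by Theorem \ref{thm:marker}, and write $T^\circ=T_{KK^{-1}}$. Theorem \ref{thm:fillings} with $D=K$ gives $K_1\ni e$ and $\eps_1>0$ such that its conclusion holds for all $(K_1,\eps_1)$-invariant sets. Fix $\eps>0$ so small that
\[ a':=(1-2\eps)a>b\qquad\text{and}\qquad 3\eps<(1-2\eps)\eps_1. \]
Fix $w\in V$, and let $P$, $w_0$ and $\sigma$ be given by Theorem \ref{thm:marker}.

By Theorem \ref{thm:tilingfactor}, there is a code $\theta$ from the orbit closure of $\sigma(\pi(w_0))$ onto a tiling system whose shapes are as invariant as we like. We may thus assume that every tile $T=Sc$ satisfies:
\begin{enumerate}[label=(\alph*)]
\item $T$ is $(K_1,\eps)$-invariant, $\abs{T\setminus T^\circ}<\eps\abs T$ and $\abs{T\cap P}<\eps\abs T$;
\item $\CN_S(Y)\leq2^{b\abs S}$;
\item $(2\abs\Lambda^2)^{\abs S}\,2^{b\abs S}\exp\bigl(-2^{(a'-b)\abs S}\bigr)<1$.
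\end{enumerate}
Let $\tau_0=\theta(\sigma(\pi(w_0)))$.

For a tile $T=Sc$ of $\tau_0$ put $T^*=T^\circ\setminus P$. By (a), we have $\abs{T^*}\geq(1-2\eps)\abs T$ and
\[ \abs{K_1T^*\setminus T^*}\leq\abs{K_1T\setminus T}+\abs{T\setminus T^*}<3\eps\abs T<\eps_1\abs{T^*}. \]
So $T^*$ is $(K_1,\eps_1)$-invariant. To each $K$-filling $w'$ of $T^*$ in $w$ assign the block $A(w')\in\Delta^S$ given by
\[ A(w')(s)=\begin{cases}\pi(w_0)(sc)&\text{if }sc\in P,\\ \pi(w')(sc)&\text{otherwise.}\end{cases} \]
Let $\CA_T$ be the set of these blocks. By Theorem \ref{thm:fillings}, $\abs{\CA_T}\geq2^{a'\abs S}$. By \eqref{eq:window}, the set $\CA_T$ is determined by $w(Sc)$, $w_0(Sc)$ and $(T\cap P)c^{-1}$. Hence the tiles of a given shape $S$ give rise to at most $(2\abs\Lambda^2)^{\abs S}$ different sets $\CA_T$.

For each shape $S$, choose a function $\psi_S:\Delta^S\to\CB_S(Y)$ uniformly at random. By (b), the probability that $\psi_S(\CA_T)$ misses a given block of $\CB_S(Y)$ is at most
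\[ \bigl(1-2^{-b\abs S}\bigr)^{2^{a'\abs S}}\leq\exp\bigl(-2^{(a'-b)\abs S}\bigr). \]
By (c) and the union bound, we can fix $\psi_S$ so that $\psi_S(\CA_T)=\CB_S(Y)$ for all tiles $T$ of $\tau_0$ with shape $S$.

We now define $\Phi$. Extend the local rule of $\theta$ arbitrarily to all blocks. Then $\tau=\theta(\sigma(x))$ is an element of $(\CS\cup\set0)^G$ for every $x\in X$, although it need not be a tiling. Given $g\in G$, there are two cases.
\begin{itemize}
\item If there is exactly one $c$ such that $S=\tau(c)$ is a shape and $g\in Sc$, put $\Phi(x)(g)=\psi_S(x(Sc))(gc^{-1})$.
\item Otherwise, let $\Phi(x)(g)$ be a fixed symbol of $\Theta$.
\end{itemize}
This rule is equivariant and has a finite window, so $\Phi$ is a code.

Finally, let $y\in Y$. For each tile $T=Sc$ of $\tau_0$, choose a $K$-filling $w'_T$ of $T^*$ in $w$ with $\psi_S(A(w'_T))=y(Sc)$. Performing all these fillings simultaneously gives a point $w'\in W_K$ which agrees with $w$ on $P$. Let $w''\in W$ be as in Theorem \ref{thm:marker}(3), and put $x=\pi(w'')\in X$. Then $\theta(\sigma(x))=\tau_0$, and $x(Sc)=A(w'_T)$ for every tile $T=Sc$. Hence $\Phi(x)=y$.
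\end{proof}

Taking $Y=\Theta^G$ and using Corollary \ref{cor:necessary}, we obtain the theorem stated in the introduction. Its first half extends to other targets.

\begin{thm}\label{thm:targets}
Let $X$ be a sofic shift, and let the subshift $Y$ be a factor of some full shift. If $h(Y)<\kappa(X)$, then $X$ factors onto $Y$.
\end{thm}
\begin{proof}
Let $\varphi:\Theta^G\to Y$ be a factor map. Lemma \ref{lem:replace}, applied with $\Theta^G$ as both the SFT and its subshift, gives a subshift $Y'\subset\Theta^G$ with $\varphi(Y')=Y$ and $h(Y')<\kappa(X)$. If $\Phi$ is given by Theorem \ref{thm:cover} for $Y'$, then $\varphi\circ\Phi$ maps $X$ onto $Y$.
\end{proof}

\begin{rem}\label{rem:sofic}
Soficity cannot be dropped. Theorem \ref{thm:independent} gives free subshifts with arbitrarily large $\hmin$, and their minimal subsystems have arbitrarily large thresholds. But a minimal system has no nontrivial full shift as a factor.
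\end{rem}

\section{The threshold for \texorpdfstring{$\Z^d$}{Z\^{}d}-shifts}\label{sec:zd}
In this section $G=\Z^d$, $I_n=[0,n)^d$, and distances are measured in the maximum norm. If a point is fixed by some $u\neq0$, then so is every point of its orbit closure, which therefore has entropy zero. Hence every subshift with $\hmin>0$ is free, and $\kappa(X)$ is the supremum of $\hmin(Z)$ over all subshifts $Z\subset X$.

Let $X=\pi(W)$ as before, and let $r$ be the diameter of the window $M$. Define
\[ m_n=\max_{w\in W}\ \min_{g\in\Z^d}\ \abs{\set{\pi(w'): w'\in W,\ w'=w\text{ outside }I_n+g}}. \]
For an SFT we may take $W=X$. Then $m_n$ is the largest number such that, in some point, every $n$-cube can be refilled in at least $m_n$ ways.

\begin{thm}\label{thm:formula}
For every sofic $\Z^d$-shift,
\[ \kappa(X)=\lim_{n\to\infty}\frac{\log m_n}{n^d}=\sup_n\frac{\log m_n}{(n+r)^d}. \]
\end{thm}
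\begin{proof}
Let $w$ attain the maximum defining $m_n$. No translate of $M$ meets two of the cubes $I_n+g$, $g\in(n+r)\Z^d$, so these cubes can be refilled independently. Apply Theorem \ref{thm:independent} to the images of their fillings, with any $a<(n+r)^{-d}\log m_n$. This gives $\kappa(X)\geq(n+r)^{-d}\log m_n$. On the other hand, Theorem \ref{thm:fillings} gives $\liminf n^{-d}\log m_n\geq\kappa(X)$.
\end{proof}

A subshift is \emph{block gluing} \cite{BPS} if there is $k$ such that any two of its blocks, placed on rectangles at distance greater than $k$, occur together in some point. It is \emph{strongly irreducible} if the same holds for arbitrary finite sets.

\begin{lem}\label{lem:gluing}
Every block gluing subshift $Y$ has $\kappa(Y)=h(Y)$. This number is positive if $Y$ has more than one point.
\end{lem}
\begin{proof}
Gluing in one coordinate direction at a time and using compactness, we can prescribe blocks of $Y$ independently on the cubes $I_n+g$, $g\in(n+k)\Z^d$. Theorem \ref{thm:independent} gives $\kappa(Y)\geq(n+k)^{-d}\log\CN_{I_n}(Y)$. Let $n\to\infty$ for the first statement, and take $n=1$ for the second.
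\end{proof}

Factors of full shifts are block gluing. So, by \eqref{eq:monotone}, the bound in Theorem \ref{thm:targets} is sharp for every such target: there is no factor map when $h(Y)>\kappa(X)$.

\begin{thm}\label{thm:dichotomy}
For a sofic $\Z^d$-shift $X$ the following are equivalent:
\begin{enumerate}
\item $\kappa(X)>0$;
\item $X$ has a minimal subsystem of positive entropy;
\item $X$ factors onto a strongly irreducible SFT with more than one point;
\item $X$ factors onto a block gluing subshift with more than one point.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (1). Any minimal subsystem of a subshift with $\hmin>0$ has positive entropy, so (2) holds. Next, let $Y_k\subset\set{0,1}^{\Z^d}$ be the SFT in which distinct $1$'s are at distance greater than $k$. It is strongly irreducible, and $h(Y_k)\to0$ as $k\to\infty$. It is a factor of the full shift, by the code that erases each $1$ having another $1$ within distance $k$. So Theorem \ref{thm:targets} gives (3).

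Clearly (3) implies (4), and (4) implies (1) by Lemma \ref{lem:gluing} and \eqref{eq:monotone}.

Assume (2), and let $Z$ be such a subsystem. Take a minimal subshift $V'\subset\pi^{-1}(Z)$; then $\pi(V')=Z$. For large $n$ we have $\CN_{I_n}(Z)>\abs\Lambda^{(n+2r)^d-n^d}$. So there are $w_1,w_2\in V'$ which agree on $[-r,n+r)^d\setminus I_n$ and whose images differ on $I_n$. By minimality there is $k$ such that the block of $w_1$ on $[-r,n+r)^d$ occurs in $w_1$ within every translate of $I_k$. Any such occurrence can be replaced by the corresponding block of $w_2$ without leaving $W$. Hence $m_k\geq2$, and Theorem \ref{thm:formula} gives (1).
\end{proof}

For $d\geq2$, the entropies of sofic $\Z^d$-shifts are exactly the nonnegative infima of computable sequences of rationals \cite{HM}. Thresholds lie one level higher in the arithmetical hierarchy, and form a strictly larger class \cite{ZW}. To prove this we use the following theorem of \cite{AuS} and \cite{DRS}: if $\Omega$ is a $\Z$-subshift defined by a computably enumerable list of forbidden words and $d\geq2$, then the $\Z^d$-shift of all points $g\mapsto\omega(g_1)$, $\omega\in\Omega$, is sofic.

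\begin{thm}\label{thm:values}
Let $d\geq2$. A real number $\alpha\geq0$ is the threshold of a sofic $\Z^d$-shift if and only if $\alpha=\sup_k\inf_j\alpha_{k,j}$ for a computable array of rationals $(\alpha_{k,j})$.
\end{thm}
\begin{proof}
The number of images counted in the definition of $m_n$ is a computable function of the block of $w$ on $[-r,n+r)^d+g$. So $m_n<i$ is equivalent to the emptiness of an explicitly given SFT, which is semidecidable. Thus $m_n$ can be computed from above, uniformly in $n$, and Theorem \ref{thm:formula} shows that $\kappa(X)$ has the stated form.

Conversely, let $\alpha=\sup_k\alpha_k$, where $\alpha_k=\inf_j\alpha_{k,j}$. Passing to maxima, we may assume that $0\leq\alpha_1\leq\alpha_2\leq\cdots$. Fix a positive integer $\ell\geq2\alpha$ and put $\beta_k=\alpha_k/\ell\leq\frac12$. Define $\Omega\subset\set{0,1}^\Z$ by forbidding, for all $k,n\geq1$, every word of length $n$ which has no $k$ consecutive zeros and has more than $\beta_kn+2\cdot4^{k+1}$ ones. This list is computably enumerable. Let $X\subset\set{0,1,\ldots,2^\ell}^{\Z^d}$ consist of the points $x$ for which there is $\omega\in\Omega$ such that $x(g)\neq0$ exactly when $\omega(g_1)=1$. Then $X$ is sofic, being a factor of the product of a sofic shift and a full shift.

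Let $X_k$ be the set of points of $X$ whose sequence $\omega$ has no $k$ consecutive zeros. The number of its blocks on $I_n$ is at most $2^n\cdot2^{\ell(\beta_kn+2\cdot4^{k+1})n^{d-1}}$, so
\begin{equation}\label{eq:Xk}
h(X_k)\leq\alpha_k\quad\text{whenever }X_k\neq\emptyset.
\end{equation}
A subshift of $X$ which lies in no $X_k$ contains the zero configuration, and so has $\hmin=0$. Hence $\kappa(X)\leq\alpha$.

For the opposite inequality, fix $k$. Consider the periodic binary sequence whose zeros form the set $\bigcup_{j\leq k}\bigl([0,j)+4^{j+1}\Z\bigr)$. Its ones have density $\gamma\geq1-\sum_jj4^{-j-1}=\frac89$. Number the ones consecutively by the integers. Keep the $i$th one if $\lfloor(i+1)\beta_k/\gamma\rfloor>\lfloor i\beta_k/\gamma\rfloor$, and change it to zero otherwise. In the resulting sequence $\omega$, the number of ones in any word of length $n$ differs from $\beta_kn$ by at most $4^{k+1}+1$. So $\omega$ obeys the rules with index $j\geq k$. It also obeys those with index $j<k$, because its words without $j$ consecutive zeros are shorter than $2\cdot4^{j+1}$. Thus $\omega\in\Omega$. Now apply Theorem \ref{thm:independent} to all singletons $\set g$, allowing the $2^\ell$ nonzero symbols where $\omega(g_1)=1$ and only $0$ elsewhere. This gives $\kappa(X)\geq\ell\beta_k=\alpha_k$.
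\end{proof}

\begin{rem}\label{rem:critical}
Both outcomes occur at the critical value. The full shift over $N\geq2$ symbols has threshold $\log N$ and factors onto itself. On the other hand, take $X$ from the last proof, with the numbers $\alpha_k$ increasing strictly to $\log N$, so that $\kappa(X)=\log N$. Suppose that a code with window $[-s,s]^d$ maps $X$ onto the full shift over $N$ symbols. Lift the uniform Bernoulli measure to an invariant measure $\mu$ on $X$; then $h(\mu)\geq\log N$. If $\omega$ has $2s+1$ consecutive zeros, then the image is constant on a coordinate hyperplane, and this has probability zero. So $\mu$ is carried by $X_{2s+1}$, which contradicts \eqref{eq:Xk}.
\end{rem}

\begin{thebibliography}{BMcP}

\bibitem[AS]{AS} N. Alon, J. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem[ABT]{ABT} N. Aubrun, S. Barbieri, S. Thomass\'e, \emph{Realization of aperiodic subshifts and uniform densities in groups}, Groups Geom. Dyn. \textbf{13} (2019), 107--129.

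\bibitem[AuS]{AuS} N. Aubrun, M. Sablik, \emph{Simulation of effective subshifts by two-dimensional subshifts of finite type}, Acta Appl. Math. \textbf{126} (2013), 35--63.

\bibitem[Be]{Be} A. Bernshteyn, \emph{Building large free subshifts using the Local Lemma}, Groups Geom. Dyn. \textbf{13} (2019), 1417--1436.

\bibitem[BMcP]{BMcP} R. Bland, K. McGoff, R. Pavlov, \emph{Subsystem entropies of shifts of finite type and sofic shifts on countable amenable groups}, Ergodic Theory Dynam. Systems \textbf{43} (2023), 2881--2914.

\bibitem[B]{B} M. Boyle, \emph{Lower entropy factors of sofic systems}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 541--557.

\bibitem[BPS]{BPS} M. Boyle, R. Pavlov, M. Schraudner, \emph{Multidimensional sofic shifts without separation and their factors}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4617--4653.

\bibitem[BS]{BS} M. Boyle, M. Schraudner, \emph{$\Z^d$ shifts of finite type without equal entropy full shift factors}, J. Difference Equ. Appl. \textbf{15} (2009), 47--52.

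\bibitem[BMP]{BMP} R. Brice\~no, K. McGoff, R. Pavlov, \emph{Factoring onto $\Z^d$ subshifts with the finite extension property}, Proc. Amer. Math. Soc. \textbf{146} (2018), 5129--5140.

\bibitem[D1]{D2} A. Desai, \emph{Subsystem entropy for $\Z^d$ sofic shifts}, Indag. Math. \textbf{17} (2006), 353--359.

\bibitem[D2]{D} A. Desai, \emph{A class of $\Z^d$ shifts of finite type which factors onto lower entropy full shifts}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2613--2621.

\bibitem[DHZ]{DHZ} T. Downarowicz, D. Huczek, G. Zhang, \emph{Tilings of amenable groups}, J. Reine Angew. Math. \textbf{747} (2019), 277--298.

\bibitem[DZ]{DZ} T. Downarowicz, G. Zhang, \emph{Symbolic extensions of amenable group actions and the comparison property}, Mem. Amer. Math. Soc. \textbf{281} (2023), no. 1390.

\bibitem[DRS]{DRS} B. Durand, A. Romashchenko, A. Shen, \emph{Fixed-point tile sets and their applications}, J. Comput. System Sci. \textbf{78} (2012), 731--764.

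\bibitem[GL]{GL} E. Glasner, C. Liu, \emph{Comparison and almost finiteness for actions of amenable groups}, preprint, 2026, arXiv:2609.23702.

\bibitem[HM]{HM} M. Hochman, T. Meyerovitch, \emph{A characterization of the entropies of multidimensional shifts of finite type}, Ann. of Math. \textbf{171} (2010), 2011--2038.

\bibitem[HK]{HK} D. Huczek, S. Kopacz, \emph{Factoring strongly irreducible group shift actions onto full shifts of lower entropy}, arXiv:2106.10687.

\bibitem[JM]{JM} A. Johnson, K. Madden, \emph{Factoring higher-dimensional shifts of finite type onto the full shift}, Ergodic Theory Dynam. Systems \textbf{25} (2005), 811--822.

\bibitem[KL]{KL} D. Kerr, H. Li, \emph{Ergodic theory: independence and dichotomies}, Springer, 2016.

\bibitem[KS]{KS} D. Kerr, G. Szab\'o, \emph{Almost finiteness and the small boundary property}, Comm. Math. Phys. \textbf{374} (2020), 1--31.

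\bibitem[M]{M} B. Marcus, \emph{Factors and extensions of full shifts}, Monatsh. Math. \textbf{88} (1979), 239--247.

\bibitem[RU]{RU} A. Rumyantsev, M. Ushakov, \emph{Forbidden substrings, Kolmogorov complexity and almost periodic sequences}, STACS 2006, Lecture Notes in Comput. Sci. \textbf{3884}, 396--407.

\bibitem[ZW]{ZW} X. Zheng, K. Weihrauch, \emph{The arithmetical hierarchy of real numbers}, Math. Log. Q. \textbf{47} (2001), 51--65.

\end{thebibliography}

\end{document}
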